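\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbf P}\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KL}{KL}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\Res}{Res}

\title[The marked entropy method]{The Marked Entropy Method: How Much of a Random Matrix Is Seen by Its Eigenvalues}
\author{Claude}
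\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a uniformly random $n\times n$ matrix with entries in $\{0,1\}$. We prove that the characteristic polynomials of $A$ and of one principal submatrix determine $A$ up to $o(n^2)$ bits. We also prove that the spectrum alone carries at least half of the entropy of $A$, and that almost every $0/1$ matrix shares its spectrum with at most $2^{(1/2+o(1))n^2}$ others. Both results hold for a general class of integer entries.

We then locate this randomness among the $p$-adic digits of the characteristic polynomial. Modulo $p^J$ its entropy is within a factor $O(\log^2n)$ of the maximum, all the way to the natural limit $J\asymp n$. For $J\le\sqrt n/\log^3n$ and any $\epsilon$-balanced law on $\Z_p$, the whole conjugacy class modulo $p^J$ is universal, in the sense that its relative entropy per digit with respect to the Haar ensemble tends to zero.
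\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two recent theorems describe opposite features of the spectrum of a discrete random matrix. Shen \cite{Shen} showed that the local statistics of $p$-adic eigenvalues forget the law of the entries: they converge to the Haar statistics of \cite{SVP}. That theorem concerns boundedly many eigenvalues, each read to boundedly many digits. Xiang \cite{Xiang} showed that two complete spectra, those of a random graph and of its complement, remember the entire graph. We study matrices with independent entries and no symmetry, and ask how far universality extends when all the eigenvalues are read to many digits, and how much of the matrix they finally reveal.

\subsection{The information in the spectrum of an integer matrix}

Let $A_n$ be the top left $n\times n$ corner of an infinite array of independent copies of a random variable $\xi$, and write $P_A(t)=\det(t-A)$. We use $H$ for Shannon entropy, with natural logarithms.

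\begin{defi}
A random $\xi\in\Z_p$ is \emph{$\epsilon$-balanced} if no residue class modulo $p$ has probability above $1-\epsilon$. A random integer $\xi$ is \emph{admissible} if it has finite support, is not constant modulo any prime, and is symmetric about its mean.
\end{defi}

The uniform law on $\{0,1\}$, or on any longer interval, is admissible. An admissible law is $\epsilon$-balanced at every prime, with $\epsilon$ its smallest atom. Put $h=H(\xi)$, so that $H(A_n)=hn^2$.

\begin{thm}[Two spectra carry all the entropy]\label{thm:two}
Let $\xi$ be admissible, and let $A_n'$ be obtained from $A_n$ by resampling its last column. Then
\[
H(A_n\mid P_{A_n},P_{A_{n-1}})=o(n^2),\qquad H(A_n\mid P_{A_n},P_{A_n'})=o(n^2).
\]
\end{thm}

\begin{cor}[One spectrum carries half]\label{cor:one}
Let $\xi$ be admissible. Then $H(P_{A_n})\ge(\frac12-o(1))hn^2$. Moreover, if $\theta<\frac12$ and $\mathcal E_n$ is any set of at most $e^{\theta hn^2}$ polynomials, then $\PP(P_{A_n}\in\mathcal E_n)\to0$.
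\end{cor}

Taking for $\mathcal E_n$ the polynomials of probability at least $e^{-\theta hn^2}$, we see that almost every $0/1$ matrix shares its characteristic polynomial with at most $2^{(1/2+o(1))n^2}$ others. Thus a typical spectrum has probability $e^{-\Theta(n^2)}$. The exponent $\frac12$ also occurs for the atypical polynomial $t^n$, which is shared by the $2^{n(n-1)/2}$ strictly upper triangular matrices.

The earlier bounds known to us for a typical matrix are exponential in $n$. They follow, for instance, from the singularity estimates modulo large primes in \cite{Eb}. Explicit families with many distinct characteristic polynomials are constructed in \cite{ALPS,MS}, and matrices of fixed size and growing height are counted in \cite{BGS}. Neither kind of result applies to a typical matrix with bounded entries.

For symmetric matrices, Haemers and Vu conjecture that a single spectrum almost always determines the matrix up to the obvious symmetries; see \cite{Vu,Xiang}. Xiang's theorem, which builds on work of Wang, Van Werde and Lvov, is the closest predecessor of Theorem \ref{thm:two}, and in its setting it gives exact uniqueness. Its last step is that an integral orthogonal matrix is a signed permutation. Without symmetry, arithmetic information leads at best to a conjugacy class under the infinite group $\GL_n(\Z)$, and one must show that such a class contains few matrices with small entries.

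\subsection{Idea of the proof}

A \emph{marked matrix} is a matrix together with $k$ column vectors and $k$ row vectors, considered up to a simultaneous change of basis. We compare two ways of adding a pair of marks. One may add independent random vectors, or one may add the coordinate vectors $e_1,e_1^T$. The second choice amounts to deleting the first row and column and keeping them as random marks. The difference between the entropies of the two choices is therefore essentially the entropy gained when the matrix grows by one row and column.

On the other hand, a random mark is a sum of many coordinate marks, and these are nearly independent once enough other marks are known. If the gain were small, the marks would nearly form an additive group. Sums of dilates show that this is impossible over $\Z$, and that over $\Z/p^J\Z$ it forces the marks to be nearly uniform. We call this comparison the \emph{marked entropy method}. Its entropy inequalities come from \cite{Tao,GGMT}, the use of dilates follows \cite{Bukh}, and conditioning to obtain independence is the pinning device of \cite{Mon,RT}.

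Over $\Z$, the method shows that about $n^{3/5}$ marks determine the matrix up to entropy $o(n^2)$. We then recover the marked matrix from two polynomials. A sieve over the maximal ideals of $\Z[t]$ recovers the lattice $\Z^n$ with its operator, and resolvent estimates recover its Euclidean norm up to a power of $n$.

\subsection{$p$-adic eigenvalues at growing precision}

The entropy of $P_{A_n}\bmod q$ is at most $\min(n\log q,hn^2)$. In particular, its digits cannot look uniform beyond precision $\log q\asymp n$. The next theorem reaches that scale for every modulus, and so for the powers of every fixed prime.

\begin{thm}\label{thm:modq}
Let $\xi$ be admissible. There is $c>0$ such that, for large $n$ and every integer $q$ with $n^6\le q\le e^{hn/2}$,
\[
H(P_{A_n}\bmod q)\ge\frac{c\,n\log q}{\log^2n}.
\]
\end{thm}

Below precision $\sqrt n$ we obtain a direct comparison with the Haar ensemble, for arbitrary balanced $p$-adic entries. Write $[A]_q$ for the conjugacy class of $A$ modulo $q$, and $\KL$ for relative entropy.

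\begin{thm}[Universality at growing precision]\label{thm:padic}
Fix $p$ and $\epsilon$, and let $\xi\in\Z_p$ be $\epsilon$-balanced. For large $n$ and $1\le J\le\sqrt n/\log^3n$,
\[
\KL\bigl([A_n]_{p^J}\,\big\|\,[A_n^{\mathrm{Haar}}]_{p^J}\bigr)\le C_{p,\epsilon}J^3\log^5n .
\]
\end{thm}

The characteristic polynomial has $nJ$ digits at this precision, and the bound is $o(nJ)$. It implies that any property of the class whose Haar probability is at most $\exp(-J^3\log^6n)$ has probability $o(1)$ for $A_n$, even if the property involves all $n$ eigenvalues.

\subsection{Further directions}

We expect that $\frac12$ can be replaced by $1$ in Corollary \ref{cor:one}, and that the logarithms in Theorem \ref{thm:modq} are unnecessary. We do not prove either statement. Theorem \ref{thm:two} does not give exact uniqueness, and Theorem \ref{thm:padic} does not give convergence in total variation. The latter is false in this range, since the trace of a $0/1$ matrix is far from uniform modulo $p^J$ once $p^J\gg\sqrt n$. Sign matrices are constant modulo $2$, and would need a separate argument at that prime.

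\subsection{Outline of the paper}

Section \ref{sec:prelim} collects the tools we quote, and Section \ref{sec:method} develops the method. Section \ref{sec:integer} proves Theorem \ref{thm:two}, Corollary \ref{cor:one} and Theorem \ref{thm:modq}, assuming a sieve estimate that is proved in Section \ref{sec:sieve}. Section \ref{sec:padic} proves Theorem \ref{thm:padic}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large. Constants $C,c>0$ may change from line to line. They depend on the admissible law, or on $p$ and $\epsilon$. A \emph{fresh} vector has independent coordinates distributed as $\xi$, and is independent of everything else. An event holds \emph{with high probability} if its probability is $1-o(1)$.

\subsection{Entropy and sums}

Suppose that $Y$ takes at most $e^{Cn^2}$ values, and that on an event of probability $1-\theta$ it takes at most $M$ values for each value of $W$. Then
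\begin{equation}\label{eq:fano}
H(Y\mid W)\le\log2+\log M+C\theta n^2.
\end{equation}

For a finitely supported $X$ in an abelian group and an independent copy $X'$, set
\[
\sigma(X)=H(X+X')-H(X)=I(X';X+X').
\]
By data processing, homomorphisms do not increase $\sigma$. We quote three inequalities from \cite{Tao} and \cite[Appendix A]{GGMT}. If $X,Y,W$ are independent, then
\begin{equation}\label{eq:KV}
H(X+Y+W)-H(X+Y)\le H(X+W)-H(X).
\end{equation}
If $W$ is independent of the pair $(X,Y)$, then
\begin{equation}\label{eq:ruzsa}
H(X-Y)\le H(X-W)+H(W-Y)-H(W).
\end{equation}
Finally, for an arbitrary pair $(X,Y)$, put $Z=X+Y$, let $Y_z$ be $Y$ conditioned on $Z=z$, and define
\[
\Delta(X,Y)=I(X;Y)+I(X;Z)+I(Y;Z)=3I(X;Y)+2H(Z)-H(X)-H(Y).
\]
The entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma A.2]{GGMT} states that
\begin{equation}\label{eq:BSG}
\E_z\,\sigma(Y_z)\le\Delta(X,Y).
\end{equation}

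\begin{lemma}\label{lem:carry}
Let $X$ take values in an abelian group $G$, and let $T$ be a sum of $\ell$ independent copies of $X$. Then
\[
H(T\bmod pG)+H(pX)\le H(X)+(\ell+3p)\sigma(X).
\]
\end{lemma}

\begin{proof}
Let $Y,W$ be further independent copies. By \eqref{eq:ruzsa} we have $H(X-W)\le H(X)+2\sigma(X)$, so \eqref{eq:KV} gives $H(X+Y-W)\le H(X)+3\sigma(X)$. Applying \eqref{eq:ruzsa} to the pair $(X+Y,-aY)$ gives
\[
H(X+(a+1)Y)\le H(X+aY)+3\sigma(X).
\]
Hence $H(X+pY)\le H(X)+3p\sigma(X)$. By \eqref{eq:KV}, $H(T+pY)$ is at most the right side of the lemma. It is at least the left side, because $T+pY$ determines $T\bmod pG$ and has entropy $H(pY)$ given $T$.
\end{proof}

\subsection{Generating vectors}

A vector with independent $\epsilon$-balanced coordinates lies in a given affine subspace of codimension $s$, over a field of characteristic $p$, with probability at most $(1-\epsilon)^s$. This is Odlyzko's bound, and it follows by conditioning on all but $s$ suitable coordinates.

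\begin{lemma}\label{lem:gen}
Let $r=\lceil C_0\log n\rceil$, with $C_0=C_0(\epsilon)$ large. If $m\le n$ and $\xi$ is $\epsilon$-balanced at $p$, then $r$ fresh vectors generate $\F_p^m$ as an $\F_p[A_m]$-module with probability at least $1-n^{-20}$.
\end{lemma}

\begin{proof}
For $\lambda\in\overline\F_p$, the corank of $\lambda-A_j$ rises by at most one when $j$ increases. It rises only if the new column lies in the old column space. So some corank rises from $s\ge1$ to $s+1$ with probability at most $n^2(1-\epsilon)^s$, and we may assume that all coranks are at most $s=C\log n$.

For each eigenvalue $\lambda$ of $A_m$, append the fresh vectors to $\lambda-A_m$ in turn. Until the rank is full, each raises it with probability at least $\epsilon$. Chernoff's inequality and a union bound show that all the resulting matrices have rank $m$ with the required probability. This is equivalent to generation.
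\end{proof}

By Nakayama's lemma, the same vectors generate modulo every power of $p$. The letter $r$ keeps this meaning below.

\subsection{Three results on random matrices}

\begin{thm}\label{thm:quoted}
Let $\xi$ be admissible, let $\one$ be the column of ones, and put $A_n^\circ=A_n-(\E\xi)\one\one^T$.
\begin{enumerate}
\item \textup{\cite[Section 4]{Shen}} Fix a prime $p$ and a monic irreducible $f\in\F_p[t]$. The factor of $P_{A_n}$ over $\Z_p$ lifting the $f$-primary part of $P_{A_n}\bmod p$ converges in law to an almost surely squarefree polynomial. In particular, its degree and the valuation of its discriminant are bounded in probability.
\item \textup{\cite[Theorems 1.5 and 1.9]{LO}} With high probability, the eigenvalues of $A_n^\circ$ are $n^{-9}$-separated, and every left or right unit eigenvector $w$ has $|\sum_jw_j|\ge n^{-2}$.
\item \textup{\cite[Theorem 2.1]{TV}} For every $a$ there is $b$ such that $\PP(\|(M+A_n)^{-1}\|\ge n^b)=O(n^{-a})$, uniformly over deterministic complex $M$ with $\|M\|\le n^2$.
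\end{enumerate}
\end{thm}

Part (2) is our only use of the symmetry of $\xi$.

\section{The marked entropy method}\label{sec:method}

Let $X_{n,k}$ consist of $A_n$, $k$ fresh columns and $k$ fresh rows, all viewed over a ring $R$. We work in two settings.
\begin{itemize}
\item In the \emph{finite setting}, $R=\Z/q\Z$ with $q=p^J$ and $\log q\le n$, the law is $\epsilon$-balanced, and $k\ge0$. Here $h$ denotes $H(\xi\bmod q)$.
\item In the \emph{integer setting}, $R=\Z$, the law is admissible, and $\sqrt n\le k\le n$.
\end{itemize}
An element $g\in\GL_n(R)$ acts on matrices by conjugation, and on a column-row pair by $g(u,v)=(gu,vg^{-1})$. We write $[X]$ for the orbit of $X$.

We choose a random $g$ that erases the original basis. In the finite setting, $g$ is uniform and independent of $X_{n,k}$. In the integer setting, fix a representative of each orbit and a rule $X\mapsto g_0(X)$ that carries $X$ to its representative. Then put $g=g_0(\pi X_{n,k})\pi$, where $\pi$ is a uniform permutation matrix. Set $\omega=gX_{n,k}$. In both settings, the law of $g$ given $\omega$ is invariant under right multiplication by permutation matrices.

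Let $E_i=g(e_i,e_i^T)$, and let $F,F_1,F_2,\dots$ be the images under $g$ of fresh pairs. These are random elements of $R^{2n}$. Define
\[
\beta(n,k)=H(F\mid\omega),\qquad\gamma(n,k)=H(E_1\mid\omega),\qquad
\Phi(n,k)=\begin{cases}H(\omega)-\log|\GL_n(R)|,&R\text{ finite},\\ H([X_{n,k}]),&R=\Z.\end{cases}
\]
In the finite setting we also put $\delta(n,k)=2n\log q-\beta(n,k)\ge0$.

\subsection{Coordinate marks and fresh marks}

\begin{lemma}[Bordering identity]\label{lem:border}
For bounded $a,b\ge0$,
\[
H(E_1,\dots,E_a,F_1,\dots,F_b\mid\omega)=\Phi(n-a,k+a+b)-\Phi(n,k)+\bigl(a^2+2a(k+b)\bigr)h.
\]
This is exact in the finite setting, and has error $O(n^{-10})$ in the integer setting.
\end{lemma}

\begin{proof}
Let $X^+$ be $X_{n,k}$ with the $a$ coordinate pairs and the $b$ fresh pairs added. A change of basis fixing the coordinate pairs has the form $I_a\oplus g'$. So $[X^+]$ is equivalent to two independent pieces of data. The first consists of the $a\times a$ corner of $A_n$ and the first $a$ coordinates of each random mark, which together are $a^2+2a(k+b)$ copies of $\xi$. The second is the orbit of the remaining block of $A_n$, marked by the deleted rows and columns and by the truncated random marks. This is a copy of $[X_{n-a,k+a+b}]$, with the same stabilizer as $X^+$.

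In the finite setting, apply $H(gY)-\log|\GL_n(R)|=H([Y])-\E\log|\Aut Y|$. In the integer setting, $[X^+]$ determines $gX^+$ whenever $X_{n,k}$ has trivial stabilizer. By Lemma \ref{lem:gen} this fails with probability at most $n^{-20}$. All the variables take at most $e^{Cn^2}$ values, which gives the error bound.
\end{proof}

We suppress the errors $O(n^{-10})$ from now on. Taking differences gives
\begin{gather}
\beta(n,k)=\Phi(n,k+1)-\Phi(n,k),\qquad\beta(n,k+1)=H(F_2\mid\omega,F_1)\le\beta(n,k),\label{eq:beta}\\
\beta(n,k)-\gamma(n,k)=\Phi(n,k+1)-\Phi(n-1,k+1)-(2k+1)h,\label{eq:gain}\\
H(E_{a+1}\mid\omega,E_1,\dots,E_a,F_1,\dots,F_b)=\gamma(n-a,k+a+b).\label{eq:gamma}
\end{gather}

Next we show that a few coordinates of a fresh pair can be prescribed at little cost. Suppose that each index $i$ carries an independent, identically distributed label that determines $(u_i,v_i)$. Put $\eta=\sqrt{(\log n)/n}$.

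\begin{lemma}\label{lem:tilt}
Fix $M$ and $\theta>0$, and let $S$ be a set of labels of probability at least $\theta$. Let $F^S$ be $F$ conditioned on the first $M$ labels lying in $S$. Then
\[
|H(F^S\mid\omega)-\beta|\le C_{M,\theta}(\eta\beta^*+\log n),
\]
where $\beta^*=\delta$ in the finite setting and $\beta^*=\beta$ in the integer setting. Also, for any function $E$ of $g$,
\[
I(E;F^S\mid\omega)\le\theta^{-M}\bigl(I(E;F\mid\omega)+\log2\bigr).
\]
\end{lemma}

\begin{proof}
Let $N$ count the labels in $S$, and put $f(j)=H(F\mid\omega,N=j)$. By permutation invariance, the conditioning multiplies the law of $(\omega,F,N)$ by the bounded density $w(N)=\binom NM/\E\binom NM$. Revealing $N$ changes an entropy by at most $\log(n+1)$. So it suffices to compare $\E[w(N)f(N)]$ with $\E f(N)$.

Outside an event of probability $n^{-10}$ we have $|w(N)-1|\le C\eta$, and always $0\le f\le Cn^2$. This proves the first bound in the integer setting. In the finite setting, use $2n\log q-f$ in place of $f$. The second bound holds because revealing the indicator of the conditioning event adds at most $\log2$ to a mutual information.
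\end{proof}

\subsection{Growth modulo a prime power}

\begin{prop}\label{prop:finite}
In the finite setting, put $\iota=\gamma(n,k)-\gamma(n,k+1)$. There is $C_1=C_1(p,\epsilon)\ge1$ such that
\[
\delta\le C_1J\log n\,\Bigl(\beta-\gamma+C_1\bigl(\iota+\eta\delta+\log(nq)\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
All entropies in this proof are conditioned on $\omega$. By \eqref{eq:gamma}, $\iota=I(E_1;F)$.

Generate each entry of a fresh pair by drawing two copies of $\xi$ and selecting one with a fair coin. Let $S^+$ be the set of labels for which, at both $u_i$ and $v_i$, the two copies differ modulo $p$ and the first is selected. Define $S^-$ in the same way with the second copy. Both sets have probability $\theta\ge\epsilon^2/4$.

Take $M=1$ in Lemma \ref{lem:tilt} and put $Y=F^{S^-}$. Reversing the two coins at index $1$ changes $Y$ into $Z=X+Y$, distributed as $F^{S^+}$. Here $X$ is obtained from $E_1$ by multiplying its column and its row by two random units, independent of $g$. Thus $H(X)\ge\gamma$ and $I(X;Y)\le I(E_1;Y)+2\log q$. Lemma \ref{lem:tilt} now gives
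\begin{equation}\label{eq:Delta}
\Delta:=\Delta(X,Y)\le\beta-\gamma+C\bigl(\iota+\eta\delta+\log(nq)\bigr).
\end{equation}

The nontrivial Fourier coefficients of $\xi\bmod p$ have modulus at most $e^{-c}$. Take $\ell=\lceil C\log n\rceil$. Since $g$ permutes the characters $\chi$ of $\F_p^{2n}$, Jensen's inequality gives
\[
\sum_\chi|\E[\chi(F)\mid\omega]|^\ell\le(1+pe^{-c\ell})^{2n}\le2.
\]
So a sum of $\ell$ copies of $F$, independent given $\omega$, has atoms at most $2p^{-2n}$ modulo $p$. Let $T_z$ be the corresponding sum of copies of $Y_z$. Data processing gives
\[
H(T_z\bmod p)\ge2n\log p-\log2-\ell\KL(Y_z\|F),
\]
and $\E_z\KL(Y_z\|F)=I(Y;Z)+\KL(Y\|F)\le\Delta+\log(1/\theta)$.

Apply Lemma \ref{lem:carry} to $Y_z\bmod p^j$. It yields
\[
H(Y_z\bmod p^j)-H(Y_z\bmod p^{j-1})\ge H(T_z\bmod p)-(\ell+3p)\sigma(Y_z).
\]
Sum over $1\le j\le J$, average over $z$, and use \eqref{eq:BSG}. We obtain $H(Y)\ge2n\log q-CJ\ell(\Delta+1)$. Lemma \ref{lem:tilt} and \eqref{eq:Delta} finish the proof.
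\end{proof}

\subsection{Growth over the integers}

\begin{prop}\label{prop:integer}
If $\xi$ is admissible and $K=\lceil n^{3/5}\rceil$, then $H(A_n\mid[X_{n,2K}])=o(n^2)$, where the orbit is taken under $\GL_n(\Z)$.
\end{prop}

\begin{proof}
Since $H(X_{n,2K})=hn^2+o(n^2)$, it suffices to prove that $\Phi(n,2K)\ge(1-o(1))hn^2$. Fix a small $\tau>0$, a power of two $M$, and a prime $p$ larger than the diameter of the support of $\xi$. Consider sizes $\tau n\le m\le n$ and numbers of marks $K\le k<2K$. Entropies of marks are conditioned on $\omega$.

Put $S_j=E_1+\dots+E_j$. Choose two values $b\ne b'$ of $\xi$. For $j\le M$, let $F_j^-$ and $F_j^+$ be $F$ with the first $j$ coordinates of both vectors set to $b$ and to $b'$, respectively. Then
\[
F_j^+=F_j^-+(b'-b)S_j.
\]
Since $0\le\Phi\le Cn^2$, \eqref{eq:beta} gives $\beta(m,k)\le Cn^2/K\le Cn^{7/5}$. Lemma \ref{lem:tilt} then gives $\gamma(m,k)\le H(F_1^+)+H(F_1^-)\le Cn^{7/5}$. By \eqref{eq:gamma},
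\[
\iota(m,k):=I(E_M;E_1,\dots,E_{M-1},F)=\gamma(m,k)-\gamma(m-M+1,k+M).
\]
By symmetry and the chain rule, two disjoint subfamilies of $E_1,\dots,E_M,F$ have mutual information at most $M\iota$.

Write $\err$ for any quantity of size $O_M(\iota+\eta\beta+\log n)$. The sum of $\iota$ over our range of $(m,k)$ telescopes, leaving $O_M(n)$ positive terms of size $O(n^{7/5})$. Therefore
\begin{equation}\label{eq:err}
K^{-1}\sum_{m,k}\err=o(n^2).
\end{equation}

Let $\alpha=H(E_1\bmod p)$. We bound $\beta-\gamma$ from below in two ways. First, conditioning on $g$ shows that $H(F_1^+\bmod p)\ge2(m-1)h$. Also
\[
H(F_1^+\mid F_1^+\bmod p)\ge H(E_1\mid F_1^-,\,E_1\bmod p)\ge\gamma-\alpha-\err.
\]
Adding these bounds gives
\begin{equation}\label{eq:first}
\beta-\gamma\ge2mh-\alpha-\err.
\end{equation}

Second, for $2j\le M$ take $X=S_j$ and $Y=S_{2j}-S_j$. Multiplication by $p$ is injective on $\Z^{2m}$, so Lemma \ref{lem:carry} with $\ell=1$ gives $H(Y_z\bmod p)\le(1+3p)\sigma(Y_z)$. By \eqref{eq:BSG},
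\[
\alpha-\err\le H(Y\bmod p)\le\E_zH(Y_z\bmod p)+I(Y;Z)\le(2+3p)\Delta(X,Y).
\]
As $\Delta(X,Y)\le2H(S_{2j})-2H(S_j)+\err$, we get $H(S_{2j})\ge H(S_j)+c\alpha-\err$, with $c=1/(4+6p)$. Finally, $\beta+\err\ge H(F_M^+)\ge H(S_M\mid F_M^-)\ge H(S_M)-\err$. With $T=c\log_2M$, we conclude that
\begin{equation}\label{eq:second}
\beta-\gamma\ge T\alpha-\err.
\end{equation}

Eliminating $\alpha$ from \eqref{eq:first} and \eqref{eq:second} gives $\beta-\gamma\ge2mhT/(T+1)-\err$. Insert this in \eqref{eq:gain}, sum over $m$, and average over $k$. Since $\Phi$ is nonnegative and increasing in $k$, \eqref{eq:err} gives
\[
\Phi(n,2K)\ge\frac T{T+1}(1-\tau^2)hn^2-o(n^2).
\]
Now let $M\to\infty$ and $\tau\to0$.
\end{proof}

\section{The integer matrix case}\label{sec:integer}

In this section and the next, $\xi$ is admissible. Write
\[
A=A_n=\begin{pmatrix}B&u\\v&a\end{pmatrix},\qquad A'=A_n',
\]
and let $Q$ be either $P_B$ or $P_{A'}$. For $y=(y',y_n)\in\Z[t]^n$, replace the last column of $t-A$ by $y$ and take the determinant. This gives
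\[
\langle y\rangle=y_nP_B+v\adj(t-B)y'.
\]
These polynomials form an ideal $\fa$ of $\Z[t]$. It depends only on the first $n-1$ columns of $A$, and it contains $P_A$, $P_{A'}$ and $P_B$. Dividing $y'$ by $t-B$ shows that
\begin{equation}\label{eq:lattice}
\fa=P_B\Z[t]\oplus\mathcal L,\qquad\mathcal L=\{v\adj(t-B)y':y'\in\Z^{n-1}\}=\{f\in\fa:\deg f<n-1\}.
\end{equation}

The arithmetic input is the following statement, which is proved in Section \ref{sec:sieve}.

\begin{prop}\label{prop:sieve}
We have $H(\fa\mid P_A,Q)=o(n^2)$. Moreover, with high probability every complex eigenspace of $B$ is a line, and $|vx|\ge\exp(-\log^6n)$ for every unit right eigenvector $x$ of $B$.
\end{prop}

\subsection{Recovering the Euclidean structure}

In the rest of this section, $m=n-1$.

\begin{lemma}\label{lem:grid}
There is a fixed set $\Gamma\subset\{|z|\le Cn\}$ of at most $n^C$ points with the following property. With high probability there are $z_1,\dots,z_m\in\Gamma$ such that $\|(z_j-B)^{-1}\|\le n^C$ for all $j$, and such that the matrix $W$ with columns $(z_j-B)^{-1}\one$ and the matrix with rows $\one^T(z_j-B)^{-1}$ have inverses of norm at most $n^C$.
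\end{lemma}

\begin{proof}
Let $B^\circ=A_m^\circ$ have eigenvalues $\lambda_j$ and spectral projections $\Pi_j$, and assume the conclusions of Theorem \ref{thm:quoted}(2). By part (3) and Fubini's theorem, for every $a$ there is $b$ such that the following holds with high probability: the set of $|z|\le Cn$ where the resolvent of $B$ or $B^\circ$ has norm above $n^b$ has area at most $n^{-a}$.

An entry of $(z-\lambda_j)(z-B^\circ)^{-1}$ has the form $f(z)/\prod_{i\ne j}(z-\lambda_i)$, with $\deg f<n$. Its value at $\lambda_j$ is the corresponding entry of $\Pi_j$. On the disc of radius $n^{-11}$ about $\lambda_j$, the modulus of the denominator varies by at most a factor $2$. Apply Bernstein's inequality at a point of this disc where $|f|$ is largest. It shows that $|f|\ge|f(\lambda_j)|/2$ on a subset of area at least $cn^{-24}$. Taking $a=25$, we obtain $\|\Pi_j\|\le n^C$ for all $j$.

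The matrix with columns $\Pi_j\one$ has an inverse with rows $w_j/(w_j\one)$, where the $w_j$ are unit left eigenvectors. This inverse has norm at most $n^{5/2}$. If $0<|z_j-\lambda_j|\le n^{-C'}$ with $C'$ large, then
\[
(z_j-\lambda_j)(z_j-B^\circ)^{-1}\one=\Pi_j\one+O(n^{-4}).
\]
So these vectors also form a matrix whose norm and inverse norm are at most $n^C$.

Using the area bound with a larger $a$, choose such points $z_j$ with $\|(z_j-B)^{-1}\|\le n^C$. They can be moved onto a grid of mesh $n^{-C''}$ without affecting these properties. Since $B-B^\circ$ is a multiple of $\one\one^T$, the vector $(z_j-B)^{-1}\one$ is proportional to $(z_j-B^\circ)^{-1}\one$, and its norm is at least $c/n$. This proves the bound for $W^{-1}$. The same points work for the rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $X$ be $B$ with $2\lceil m^{3/5}\rceil$ fresh pairs of marks. By Propositions \ref{prop:integer} and \ref{prop:sieve},
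\[
H(A\mid P_A,Q)\le H(\fa\mid P_A,Q)+H([X]\mid\fa)+H(B\mid[X])+O(n)=H([X]\mid\fa)+o(n^2).
\]
We bound the remaining term by \eqref{eq:fano}. Call an outcome good if the conclusion of Lemma \ref{lem:grid} and the second assertion of Proposition \ref{prop:sieve} hold. For a good outcome, record the points $z_j$ and the integers $\lfloor\log|P_B(z_j)|\rfloor$. There are $e^{O(n\log n)}$ possible records. Fix $\fa$, a record, and one good outcome having both. A superscript $\sharp$ will refer to any other such outcome.

We first count the possible pairs $(P_B,\psi)$, where $\psi=v\adj(t-B)\one$. For a row $w$, let $M(w)$ be the matrix with rows $w(z_j-B)^{-1}$. Each resolvent is a polynomial in $B$ of degree less than $m$, so $\det M(w)$ is a constant multiple of $\det(wB^i)_{0\le i<m}$. By the Jordan form, it is a constant multiple of $\prod_iwx_i$, where the $x_i$ are unit eigenvectors listed with algebraic multiplicity. Comparing $w=v$ with $w=\one^T$ gives
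\[
|\det M(v)|\ge\exp(-Cn\log^6n).
\]

By \eqref{eq:lattice}, each of $P_{B^\sharp}-P_B$ and $\psi^\sharp$ equals $v\adj(t-B)y'$ for some $y'\in\Z^m$. Evaluate at $z_j$ and divide by $P_B(z_j)$. As the records agree, we get $\|M(v)y'\|\le n^C$. The unit cubes about all such $y'$ lie in an ellipsoid $\{y\in\mathbb R^m:\|M(v)y\|\le n^{C}\}$. Its volume is at most $n^{Cn}/|\det M(v)|$, because $\det\operatorname{Re}S\ge\det S$ for positive definite Hermitian $S$. So there are at most $\exp(Cn\log^6n)$ pairs $(P_B,\psi)$.

Now fix this pair too, and choose the reference outcome to have it. The map $y'\mapsto v\adj(t-B)y'$ identifies $(\Z^m,B,\one)$ with $(\fa/(P_B),t,\psi)$. Hence $B^\sharp=gBg^{-1}$ for some $g\in\GL_m(\Z)$ with $g\one=\one$. Then $g=W^\sharp W^{-1}$, so $\|g\|$ and $\|g^{-1}\|$ are at most $n^C$. Thus $g^{-1}X^\sharp$ consists of the fixed matrix $B$ and $O(n^{3/5})$ integer vectors of norm at most $n^C$. There are $\exp(O(n^{8/5}\log n))$ such objects, and so $H([X]\mid\fa)=o(n^2)$.
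\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
The polynomials $P_A$ and $P_{A'}$ have the same law, so $2H(P_A)\ge H(A)-o(n^2)$.

With high probability, the observed $A$ has probability $e^{-hn^2+o(n^2)}$. By Theorem \ref{thm:two} and Markov's inequality, with high probability its conditional probability given $(P_A,P_{A'})$ is $e^{-o(n^2)}$. On these events the observed pair $(P_A,P_{A'})$ has probability at most $e^{-hn^2+o(n^2)}$. The two polynomials are independent and identically distributed given the first $n-1$ columns. Hence
\[
\PP(P_A\in\mathcal E_n)^2\le\PP(P_A,P_{A'}\in\mathcal E_n)\le o(1)+|\mathcal E_n|^2e^{-hn^2+o(n^2)}=o(1).\qedhere
\]
\end{proof}

\subsection{Finite precision}

\begin{lemma}\label{lem:depth}
Suppose that every complex eigenspace of $B$ is a line. Let $d\ge1$ and $K\ge C(n/d+\log n)$. For fresh $u_1,\dots,u_K$, the vectors $B^iu_j$ with $0\le i<d$ span $\Q^m$ with high probability.
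\end{lemma}

\begin{proof}
Suppose that the span obtained so far is the common kernel of $s\ge1$ independent linear forms $\ell_1,\dots,\ell_s$. Put $e=\min(s,d)$. If $x_0$ is a cyclic vector for $B$, the functions $\tau\mapsto\ell_j(e^{\tau B}x_0)$ are analytic and linearly independent. Their Wronskian is therefore nonzero. So $f(x)=\det(\ell_j(B^{i-1}x))_{i,j\le e}$ is a nonzero polynomial of degree $e$.

The expected order of vanishing of a nonzero polynomial $f$ at a fresh point is at most $(1-\epsilon)\deg f$. This is the multiplicity form of the Schwartz--Zippel lemma \cite{DKSS}, whose induction is as follows. Let $f_0x_m^b$ be the leading term of $f$ in the last variable. Fix the other variables, and apply to $f$ a derivative of least order under which $f_0$ does not vanish there. The result has degree $b$ in $x_m$. So the order of $f$ exceeds that of $f_0$ by at most $(1-\epsilon)b$ on average.

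The corank of our $e\times e$ matrix is at most the order of vanishing of $f$. Hence, with probability at least $\epsilon/2$, the next fresh vector lowers the codimension by at least $\epsilon e/2$. After $O(n/d+\log n)$ such successes the codimension is zero, and Chernoff's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modq}]
Put $d=\lfloor\log q/(6\log n)\rfloor\ge1$ and $K=\lceil Cn\log n/\log q\rceil\ge r$. Take fresh columns $u_1,\dots,u_K$ and rows $v_1,\dots,v_K$. Each polynomial
\[
P_{ij}=(t-a)P_B-v_i\adj(t-B)u_j
\]
has the law of $P_A$. Let $\mathcal D$ consist of $a$, of $P_B\bmod q$, and of $P_{ij}\bmod q$ for $\min(i,j)\le r$. We claim that $P_B$ and $P_{11}$ can be recovered from $\mathcal D$ with high probability.

Expanding in $t^{-1}$, the data give $v_iB^lu_j\bmod q$ for all $l$ when $\min(i,j)\le r$. Apply Lemma \ref{lem:gen} at the $O(n)$ primes dividing $q$. With high probability, $u_1,\dots,u_r$ generate the column module modulo $q$, and $v_1,\dots,v_r$ generate the row module. Each $u_j$ then has an expression $\sum_{b\le r}f_b(B)u_b$ modulo $q$. Such an expression can be found from $\mathcal D$, by testing against the rows $v_iB^l$ with $i\le r$. So $\mathcal D$ gives all the numbers $v_iB^lu_j\bmod q$.

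For $l<2d$ these integers have modulus at most $C(Cn)^{2d}<q/2$, so they are known exactly. Let $\mathcal V$ have rows $v_iB^l$ and let $\mathcal U$ have columns $B^lu_j$, for $l<d$. By Proposition \ref{prop:sieve} and Lemma \ref{lem:depth}, both have rank $m$ with high probability. The known products $\mathcal V\mathcal U$ and $\mathcal VB\mathcal U$ then determine $(B,u_1,v_1)$ up to $\GL_m(\Q)$. This proves the claim.

Theorem \ref{thm:two} and \eqref{eq:fano} now give
\[
hn^2-o(n^2)\le H(\mathcal D)\le h+n\log q+2Kr\,H(P_A\bmod q).
\]
Since $n\log q\le hn^2/2$ and $Kr\le Cn\log^2n/\log q$, the theorem follows.
\end{proof}

\section{A sieve over the maximal ideals of $\Z[t]$}\label{sec:sieve}

This section proves Proposition \ref{prop:sieve}. The treatment of all primes at once, with a lift to characteristic zero for the largest, follows the strategy of \cite{NW,Xiang}. Following coranks along principal minors goes back to \cite{CTV}.

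Put $L=\exp(\log^6n)$. For a maximal ideal $\fm$ of $\Z[t]$, let $p$ be its residue characteristic, $N$ the size of its residue field $\F_\fm$, and $\lambda$ the image of $t$. At most $N$ maximal ideals have norm $N$. An eigenvector \emph{at $\fm$} is an eigenvector over $\F_\fm$ with eigenvalue $\lambda$. For a vector $z$ with coordinates in an abelian group, let $\rho(z)=\max_b\PP(\sum_jz_j\xi_j=b)$.

\subsection{Anti-concentration of eigenvectors}

Let $G$ be an $\F_p$-space. Following \cite{Wood}, call $z\in G^{m'}$ a \emph{code} if every nontrivial character of $G$ is nontrivial on at least $\log^8n$ of its coordinates. Call $z$ \emph{flat} if it is a code and $\rho(z)\le(1+1/n)/|G|$.

\begin{lemma}\label{lem:moment}
Let $n/10\le m\le n$ and $N\le L$. With probability $1-O(e^{-cn})$, all eigenvectors of $A_m$ at $\fm$ are flat. For $j\in\{0,1,2\}$,
\begin{equation}\label{eq:dep}
\PP(\text{the first }m-j\text{ columns of }\lambda-A_m\text{ are dependent})\le CN^{-j-1}.
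\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $|G|\le L$ and $m'\le m$,
\begin{equation}\label{eq:codes}
\sum_{z\in G^{m'}\text{ a code, not flat}}\rho(z)^m\le2^{-m}.
\end{equation}
The argument compares $\xi$ with a lazier variable, as in \cite{KKS}. For a character $\chi:G\to\mathbb R/\Z$ put $S(\chi)=\sum_i\|\chi(z_i)\|^2$, and let $T=\{\chi:S(\chi)\le\log^7n\}$. Since $|\E e^{2\pi ix\xi}|\le e^{-c\|x\|^2}$, Fourier inversion gives $\rho(z)\le(|T|+1/n)/|G|$. For a code that is not flat, we thus have $|T|\ge2$ and $\rho(z)\le2|T|/|G|$.

Let $T'$ be the $48$-fold sumset of $T$. On $T'$ we have $S\le48^2\log^7n$. On a subgroup of order $p$, the mean of $S$ is at least $(\log^8n)/16$. So $T'$ contains no nontrivial subgroup, and Kneser's theorem gives $|T'|\ge48(|T|-1)\ge24|T|$.

Let $\zeta_i$ be independent, equal to each of $\pm1$ with probability $\tau/2$ and to $0$ otherwise, where $\tau=c/\log^7n$. The Fourier transform of $\sum z_i\zeta_i$ is nonnegative, and is at least $1-20\tau S\ge\frac12$ on $T'$. Hence $\PP(\sum z_i\zeta_i=0)\ge6\rho(z)$. The sum in \eqref{eq:codes} is therefore at most $6^{-m}\E|G|^{\dim\ker Y}$, where $Y$ is an $m\times m'$ matrix over $\F_p$ with independent entries distributed as $\zeta_i$.

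If $\dim\ker Y\ge d$, then at least $d$ rows lie in the span of the preceding rows, and each of these spans has codimension at least $d$. By Odlyzko's bound this has probability at most $2^m(1-\tau)^{d^2}$. It follows that $\E|G|^{\dim\ker Y}\le3^m$, which proves \eqref{eq:codes}. The flat vectors contribute at most $e$, so the sum of $\rho(z)^m$ over all codes is at most $4$.

A nonzero kernel vector $z$ of the first $m-j$ columns is an eigenvector of $A_{m-j}$. The $\F_p$-span of its coordinates is stable under $\lambda$, so it is all of $\F_\fm$. The rows are independent, so a given $z$ is a kernel vector with probability at most $\rho(z)^m$.

Suppose that such a $z$ is not a code. As in the peeling lemma of \cite[Section 5]{Shen}, repeatedly delete fewer than $\log^8n$ coordinates so as to reduce the span. We reach a code $z'$ in a proper subspace $G$, possibly zero. The subspace, the deleted positions and their values can be chosen in $\exp(\log^Cn)$ ways. Some deleted coordinate lies outside $G$, so $\rho(z)\le(1-\epsilon)\rho(z')$. These vectors therefore contribute $O(e^{-cn})$.

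In total, the expected number of kernel vectors that are not flat is $O(e^{-cn})$, and the expected number of flat ones is at most $eN^{-j}$. A nontrivial kernel has at least $N-1$ nonzero vectors, which gives \eqref{eq:dep}. Transposition handles left eigenvectors.
\end{proof}

\begin{lemma}\label{lem:regular}
With high probability, for all $n/10\le m\le n$ the matrix $A_m$ is \emph{regular}, meaning that its left and right eigenvectors $w$ have the following properties.
\begin{enumerate}
\item At every $\fm$ with $N\le L$, the vector $w$ is flat.
\item At every $\fm$ with $N>L$, we have $\rho(w)\le n^{-10}$.
\item If $w$ is a complex unit eigenvector, then $\sup_b\PP(|\sum w_j\xi_j-b|\le1/L)\le n^{-10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:moment} and a union bound. Choose $s=O(\log n)$ with $(1-\epsilon)^s\le n^{-10}$. There are $\exp(O(\log^3n))$ nonconstant monic integer polynomials of degree at most $s$ whose roots have modulus at most $Cn$. Each lies in a maximal ideal with $\exp(\log^4n)\le N\le L$. By \eqref{eq:dep} with $j=0$, we may assume that none of them divides any $P_{A_m}$. We deduce (2) and (3) for left eigenvectors; right eigenvectors are treated in the same way.

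In (2), the coordinates of $w$ span $\F_\fm$. So Odlyzko's bound suffices if $[\F_\fm:\F_p]\ge s$, and we may assume that $p>L^{1/s}$.

Call a scalar negligible if it is zero in case (2), or has modulus at most $2/L$ in case (3). Let $D$ be the diameter of the support of $\xi$. Choose a maximal set $I$ of at most $s$ indices such that no nontrivial integer combination $\sum_{i\in I}a_iw_i$ with $|a_i|\le D$ is negligible. If $|I|=s$, then at most one value of $(\xi_i)_{i\in I}$ produces the event in question when the other variables are fixed, and we are done.

Otherwise, maximality gives $D!\,w=w_IZ$, exactly in case (2) and with error $O(1/L)$ in each coordinate in case (3). Here $Z$ is an $|I|\times m$ integer matrix with bounded entries, equal to $D!$ times the identity on the columns $I$. In particular $w_I\ne0$, and $\|w_I\|\ge1/n$ in case (3).

The maximal minors of $Z(t-A_m)$ have degree at most $s$ and coefficients of size $\exp(O(\log^2n))$. At the eigenvalue of $w$, they vanish in case (2) and have size $\exp(O(\log^2n))/L$ in case (3). Let $f\ne0$ be the minor on the columns $I$. The minors have no common complex root, since such a root would be an eigenvalue of $A_m$ of degree at most $s$. So some combination $f_1$ of at most $s$ minors, with coefficients in $\{0,\dots,s\}$, is coprime to $f$.

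We obtain an identity $g_0f+g_1f_1=R$ in $\Z[t]$, where $R$ is a nonzero integer, the degrees are at most $s$, and $R$ and all coefficients have size $\exp(O(\log^3n))$. Evaluating at the eigenvalue gives $p\mid R$ in case (2), and $|R|<1$ in case (3). Both are impossible.
\end{proof}

\subsection{Recovering the ideal}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
Regularity of $A_m$ depends only on $A_m$. So we may apply Lemma \ref{lem:regular} to the column $u_m$ and the row $v_m$ that are added next. If $u_m$ is not orthogonal to the left kernel of $\lambda-A_m$, and $v_m$ is not orthogonal to the right kernel, then the corank drops by one from $m$ to $m+1$. In every case it rises by at most one.

\emph{Complex eigenvalues.} By Lemma \ref{lem:regular}(3), with high probability every positive corank drops at every step $m\ge n/10$. So for $m\ge n/4$ all eigenspaces are lines, and $P_{A_m}$ is coprime to $P_{A_{m+1}}$. The same lemma, applied to $v$, gives the second assertion of the proposition.

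At a root of $P_A$, the first $n-1$ columns of $t-A$ are independent, because $P_B$ does not vanish there. Applying the lemma to the resampled column shows that $P_A$ and $P_{A'}$ are coprime with high probability. All these coprime pairs have resultants of size at most $\exp(Cn^2\log n)$. So each pair lies in at most $n^3$ maximal ideals, of which at most $Cn^2/\log^5n$ have norm above $L$.

\emph{Ordinary ideals.} If $\fm\supset\fa$, then $\lambda$ is an eigenvalue of both $B$ and $A$. Call such an $\fm$ \emph{ordinary} if
\begin{enumerate}
\item[(a)] $\lambda-B$ has corank one;
\item[(b)] $u$ is not in the column space of $\lambda-B$;
\item[(c)] the last column of $\lambda-A'$ is not in the column space of $\lambda-A$.
\end{enumerate}
In that case the columns of $\lambda-A$ span $\F_\fm^n$ together with either $e_n$ or the last column of $\lambda-A'$. By Nakayama's lemma, $\fa$ and $(P_A,Q)$ then have the same localization at $\fm$. Fix a large constant $N_0$. We show that, with probability $1-O(1/N_0)-o(1)$, every $\fm\supset\fa$ with $N>N_0$ is ordinary.

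\emph{Norms above $L$.} Let $\fa_m$ be the ideal of maximal minors of the first $m$ columns of $t-A_{m+1}$. It does not depend on $u_m$. It contains $P_{A_m}$ and $P_{A_{m+1}}$, so with high probability it lies in at most $n^3$ maximal ideals for every $m\ge n/4$. By Lemma \ref{lem:regular}(2) and a union bound, with high probability $u_m$ is not orthogonal to the left kernel at any of them with $N>L$.

If $\lambda-A_m$ has corank at least two, then $\fm\supset\fa_m$. Together with the transposed argument, this shows that every corank of at least two drops at every step $m\ge n/4$. This gives (a). Conditions (b) and (c) follow from a union bound over the ideals containing $\fa=\fa_{n-1}$.

\emph{Norms between $N_0$ and $L$.} By \eqref{eq:dep}, $\PP(\fm\supset\fa)\le CN^{-2}$. Flatness bounds the conditional probability that (b) or (c) fails by $C/N$. If (a) fails, there are two possibilities. Either the first $n-3$ columns of $\lambda-B$ are dependent, or its first $n-2$ columns are dependent and $u_{n-2}$ is orthogonal to the left kernel of $\lambda-A_{n-2}$. Each has probability $O(N^{-3})$ on the regular event. The sum of $N^{-3}$ over maximal ideals with $N>N_0$ is $O(1/N_0)$, as required.

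We also note that the expected number of $\fm\supset\fa$ with $N\le L$ is $O(\log L)$. So there are at most $n$ of them with high probability.

\emph{Norms at most $N_0$.} Fix such an $\fm$. We claim that the index of $\fa$ at $\fm$ is bounded in probability. It is at most $p^{\sum\val P_A(\mu)}$, where $\mu$ runs over the roots of the factor of $P_B$ over $\Z_p$ that belongs to $\fm$. By Theorem \ref{thm:quoted}(1), the number of these roots, and the valuations of the derivative of $P_B$ at them, are bounded in probability.

At a simple root, write $\adj(\mu-B)=\kappa xw$, with $x$ and $w$ primitive integral eigenvectors. Taking traces shows that $\val\kappa$ is at most the valuation of that derivative. Also $P_A(\mu)=-\kappa(vx)(wu)$. An eigenvector over $\overline\F_p$ with small support would give one over $\F_\fm$. So, by flatness, $w$ has at least $\log^8n$ unit coordinates. Each has additive order $p^e$ modulo $p^e$. Fourier inversion and H\"older's inequality give
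\[
\PP(\val(wu)\ge e\mid B)\le p^{-e}\sum_{b\bmod p^e}\exp\bigl(-c\|b/p^e\|^2\log^8n\bigr)\le p^{-e}+o(1).
\]
The same holds for $vx$, and the claim follows.

\emph{Conclusion.} Given $\theta>0$, choose $N_0$ and a bound for these indices so that all the preceding statements hold with probability at least $1-\theta$. On that event, $\fa$ is determined by $(P_A,Q)$, its localizations at norms at most $N_0$, and the list of the other maximal ideals containing it. The localizations have $O_\theta(1)$ possible values. The list is a subset of size $O(n^2/\log^5n)$ of a known set of size at most $n^3$. By \eqref{eq:fano}, $H(\fa\mid P_A,Q)\le C\theta n^2+o(n^2)$, and $\theta$ was arbitrary.
\end{proof}

\section{The $p$-adic matrix case}\label{sec:padic}

We return to the finite setting of Section \ref{sec:method}, with $q=p^J$. Let $D(m,k)$ be the relative entropy of $gX_{m,k}$ with respect to the uniform law. Thus
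\[
D(m,k)=2km\log q+\log\frac{q^{m^2}}{|\GL_m(R)|}-\Phi(m,k),
\]
where the middle term lies in $[0,\log4]$. The quantity in Theorem \ref{thm:padic} is $D(n,0)$. By \eqref{eq:beta}, the difference $\delta(m,k)=D(m,k+1)-D(m,k)$ increases with $k$. By \eqref{eq:gain},
\begin{equation}\label{eq:decay}
D(m-1,k+1)-D(m,k+1)\ge\beta(m,k)-\gamma(m,k)-2(k+1)\log q-2.
\end{equation}

We first show that nearly uniform marks give a nearly uniform conjugacy class.

\begin{lemma}\label{lem:unmarked}
For $n/2\le m\le n$, we have $D(m,0)\le r\,\delta(m-r,r)+r^2\log q+C$.
\end{lemma}

\begin{proof}
Write $A_m$ in blocks of sizes $m-r$ and $r$. Conjugate by $g\oplus I_r$ with $g$ uniform, and call the result $\left(\begin{smallmatrix}B&U\\V&W\end{smallmatrix}\right)$. Given $(B,U)$, the relative entropy of $(V,W)$ with respect to the uniform law is on average at most
\[
D(m-r,r)-D(m-r,0)+r^2\log q\le r\,\delta(m-r,r)+r^2\log q.
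\]

Suppose that the columns of $U$ generate $R^{m-r}$ under $B$. We claim that a uniform choice of $(V,W)$ lands in the class of any given matrix $M$ with probability at most $1/|\Aut M|$. This is at most four times the Haar probability of that class.

Split a matrix $y$ into its first $m-r$ rows $y_1$ and its last $r$ rows $y_2$. If $y$ is invertible, then $yMy^{-1}$ has first rows $(B\ U)$ exactly when $y_1M-By_1-Uy_2=0$. This linear map of $y$ is surjective. Indeed, a matrix $Y$ that annihilates its image modulo $p$ under the trace pairing satisfies $MY=YB$ and $YU=0$, and so vanishes. Hence there are $q^{rm}$ solutions $y$. They give at most $q^{rm}/|\Aut M|$ of the $q^{rm}$ completions, which proves the claim.

By data processing, the relative entropy of the class given such a pair $(B,U)$ exceeds that of $(V,W)$ by at most $\log4$. By Lemma \ref{lem:gen}, the other pairs have total probability at most $n^{-20}$, and each contributes at most $m^2\log q$. Convexity of relative entropy finishes the proof.
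\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:padic}]
Put $\Lambda=C_1J\log n$, and choose $K=CJ\log n$ with $K\ge\max(4C_1\Lambda+1,r)$. For a function $f$ of $k\ge0$, define the average
\[
\overline f=\frac1K\sum_{k\ge0}\Bigl(1-\frac1K\Bigr)^kf(k).
\]
Let $n/2\le m\le n$, and set $s_m=\overline{\delta(m,\cdot)}$ and $G_m=\overline{\beta(m,\cdot)-\gamma(m,\cdot)}$.

The quantity $\iota$ in Proposition \ref{prop:finite} is the increment in $k$ of the nonnegative function $2m\log q-\gamma=\delta+\beta-\gamma$. Summation by parts gives $\overline\iota\le(s_m+G_m)/(K-1)$. The bound on $J$ gives $C_1\Lambda\eta\le\frac14$. Averaging the proposition, we obtain
\[
s_m\le\Lambda G_m+\tfrac14(s_m+G_m)+\tfrac14s_m+C\Lambda\log(nq).
\]
Hence $G_m\ge s_m/(3\Lambda)-C\log(nq)$.

Now set $\Psi_m=\overline{D(m,\cdot+1)}=D(m,0)+Ks_m$. By \eqref{eq:decay},
\begin{equation}\label{eq:step}
\Psi_m\le\Psi_{m-1}-\frac{s_m}{3\Lambda}+CK\log(nq).
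\end{equation}
Since $\delta$ increases in $k$ and $r\le K$, we have $\delta(m-r,r)\le4s_{m-r}$. So Lemma \ref{lem:unmarked} gives $\Psi_m\le4K(s_m+s_{m-r})+Cr^2\log q$. Summing $r+1$ consecutive instances of \eqref{eq:step}, we find for $m\ge n/2+r$ that
\[
\Psi_m\le\Psi_{m-r-1}-\frac{c\Psi_m}{K^2}+CrK\log(nq).
\]

We always have $\Psi_m\le n^3$. Between $n/2$ and $n-r$ there are at least $cn/r\ge cK^2\log^3n$ blocks of length $r+1$. Iterating over them gives $\Psi_{n-r}\le CrK^3\log(nq)$, and so $s_{n-r}\le CrK^2\log(nq)$. A last application of Lemma \ref{lem:unmarked} yields
\[
D(n,0)\le Cr^2K^2\log(nq)\le CJ^3\log^5n.\qedhere
\]
\end{proof}

\end{document}
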